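\documentstyle[aps,prl,twocolumn]{revtex}
\begin{document}
\draft

\title{Stability of the Overscreened Single Channel Kondo Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}

A spin $S$ impurity exchanging spin with one channel of spin $j$
electrons has the critical exponents of the $k$ channel Kondo problem,
$k=2j(j+1)(2j+1)/3$, when $2S<k$. We determine, for every $j \ge 1$ and
every $S$, whether this behavior survives other interactions that
conserve spin and charge. It does precisely when
$\ell_S=\min(2S,k-2S)$ equals one, or, with particle-hole symmetry, when
$\ell_S \le 2$. For $\ell_S \ge 3$ no on-site symmetry can protect it.
We give the finite-size spectrum in closed form for all $j$ and $S$.
For $j \ge 18$ we list all relevant singlet operators for every $S$, and
we show that this bound on $j$ is sharp. For $j=3/2$ we classify all
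fixed points that conserve spin and charge. Up to potential scattering
there are four irreducible ones, and only one is a stable non-Fermi
liquid. This fixes the fate of every overscreened impurity spin and
solves the triplet fixed point found numerically by Koga, Zar\'and,
and Cox.

\end{abstract}

A magnetic impurity in a metal is overscreened when the electrons
offer more spin than is needed to compensate it. Nozi\`eres and Blandin
showed that the ground state is then not a Fermi liquid\cite{nb}.
Affleck and Ludwig described this state as a conformal boundary
condition, obtained by fusion with the impurity spin\cite{al}.
Several channels are not necessary for it. Sengupta and Kim\cite{sk},
and Fabrizio and Zar\'and\cite{fz}, found that one channel of electrons
with spin $j$ acts on the impurity like $k=2j(j+1)(2j+1)/3$ channels of
spin $1/2$ electrons.

Our aim is to find out when this non-Fermi liquid is a stable phase.
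The equivalence holds for pure dipolar exchange. Electrons with
$j \ge 1$ also carry quadrupole and higher moments, and so does an
impurity with $S \ge 1$. Rotational symmetry allows these moments to
couple, and such couplings occur in models of rare earth and actinide
ions\cite{kzc,cz}.

Sengupta and Kim computed the lowest levels for $j=3/2$, $S=1/2$, in
agreement with the numerical renormalization group (NRG)\cite{koc}.
They also noticed a relevant $SU(2)$-invariant operator for larger $S$.
They left open which discrete symmetries forbid it, and where it leads.
Later work treated particular cases. For $j=3/2$, $S=1$, Koga, Zar\'and,
and Cox showed that quadrupolar exchange is relevant and breaks the
particle-hole $SU(2)$ symmetry\cite{kzc}. By NRG they found a new stable
fixed point, for which they could not construct a conformal field
theory. For $j=S=3/2$, Hattori solved a particle-hole symmetric fixed
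point by fusion in an $SO(5)$ sector\cite{hattori}. The role of
particle-hole symmetry in multipolar exchange was also studied in
Ref.~\cite{kk}.

We obtain the spectrum and a necessary and sufficient condition for
stability for all $j$ and $S$. We then find all the relevant singlet
operators, for every $j$ if $S \le j$ and for every $S$ if $j \ge 18$.
Finally we classify all symmetric fixed points for $j=3/2$ and $j=1$,
and determine where the instabilities lead. As in Ref.~\cite{sk}, we
take the dipolar fixed point to be given by the Affleck-Ludwig fusion
rule, applied in a way that respects the symmetries of the Hamiltonian.
The other results that we borrow are stated where they are used.

The model consists of chiral fermions $\psi_m(x)$, $m=-j,\ldots,j$, with
\begin{equation}
H = i v_F \sum_m \int dx\, \psi^\dagger_m \partial_x \psi_m
+ {\cal J}\, {\bf S}\cdot{\bf J}(0) ,
\label{ham}
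\end{equation}
where ${\bf J}=\psi^\dagger {\bf t}\,\psi$, ${\bf t}$ are the spin $j$
matrices, and ${\cal J}>0$. We assume $j \ge 1$ and $0<2S<k$, and write
\begin{equation}
N=2j+1 , \quad K=k+2 , \quad \Delta_\ell = {\ell(\ell+1) \over K} .
\end{equation}
The currents ${\bf J}$ generate $SU_k(2)$ with
$k=2\sum_m m^2=N(N^2-1)/6$. The Fock space splits into towers of spin
$0\le\ell\le k/2$, and the primary state of a tower has energy
$\Delta_\ell$ in the spin sector. Energies are measured in units of
$2\pi v_F/L$, where $L$ is the system size.

We begin with the spectrum. Let
$Z_0(z)={\rm Tr}\, q^{E} z^{J^z} y^{Q}$ for free electrons, where $E$
is the energy and $Q$ the charge. In the anti-periodic sector,
\begin{equation}
Z_0(z)=\prod_{m}\prod_{n\ge1}(1+yz^m q^{n-{1\over2}})
(1+y^{-1}z^{-m}q^{n-{1\over2}}) .
\label{free}
\end{equation}
This is a linear combination, with coefficients independent of $z$, of
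the characters\cite{book}
\begin{eqnarray}
\chi_\ell(z) &=& {1\over D(z)} \sum_{a\in \ell+{1\over2}+K{\bf Z}}
q^{(a^2-{1\over4})/K}\,(z^a-z^{-a}) , \nonumber\\
D(z) &=& \sum_{r\in{\bf Z}}(-1)^r z^{r+{1\over2}} q^{r(r+1)/2} .
\label{char}
\end{eqnarray}
By the Kac-Walton formula\cite{book}, fusion with spin $S$ replaces
$\chi_\ell$ by $\sum_{\mu=-S}^{S}\chi_{\ell+\mu}$, with
Eq.~(\ref{char}) used for all values of the index. We change $\mu$ to
$-\mu$ in the terms $z^{-a}$ and use
$q^{(a+\mu)^2/K}z^{a+\mu}=q^{\mu^2/K}z^\mu\, q^{a^2/K}(zq^{2\mu/K})^a$.
The resulting operation does not depend on $\ell$, so it can be applied
directly to $Z_0$:
\begin{equation}
Z_S(z)=\sum_{\mu=-S}^{S} q^{\mu^2/K}z^{\mu}\,
{D(zq^{2\mu/K})\over D(z)}\, Z_0(zq^{2\mu/K}) .
\label{spectrum}
\end{equation}
This is the complete finite-size spectrum at the fixed point, and it
requires no knowledge of the coset $SU_1(N)/SU_k(2)$. The same formula
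holds in the periodic sector, with the corresponding $Z_0$. Applying
the operation twice to Eq.~(\ref{free}) gives all boundary operators.

Next we select the operators that conserve spin and charge. Consider a
neutral tower of spin $\ell$ in the anti-periodic sector. Its primary
has an integer energy $E$, of which
\begin{equation}
h=E-\Delta_\ell
\label{h}
\end{equation}
resides outside the spin sector. Double fusion leaves $h$ unchanged and
fuses $\ell$ with each of the spins $0,1,\ldots,\ell_S$, where
\begin{equation}
\ell_S=\min(2S,\,k-2S) .
\end{equation}
A singlet in a tower of nonzero spin is a descendant and has dimension
greater than one. In a tower of spin zero, the first singlet descendant
is at level two. Thus only spin zero primaries matter. Fusion produces
one of these if $\ell$ is an integer not exceeding $\ell_S$, and none
otherwise. Therefore {\it the neutral singlets of dimension at most one
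correspond one-to-one to the neutral free electron towers with
$\ell\le\ell_S$ and $h\le1$, and their dimension is $h$.}

These towers can be counted. Let $p(\ell,E)$ be the coefficient of
$z^\ell q^E y^0$ in Eq.~(\ref{free}). For $0\le\ell,\ell'\le k/2$, the
power $z^{\ell+1/2}$ occurs in $D\chi_{\ell'}$ only if $\ell'=\ell$.
Hence the number of towers with given $\ell$ and $E$ is the finite sum
\begin{equation}
\nu(\ell,E)=\sum_{r\in{\bf Z}}(-1)^r\,
p\Big(\ell-r,\;E-{r(r+1)\over2}\Big) .
\label{count}
\end{equation}

At $E=0$ there is only the identity. At $E=1$ the neutral states are
the multipole currents $J^{(\ell)}=\psi^\dagger T^{(\ell)}\psi$ of ranks
$\ell=0,\ldots,2j$. The current with $\ell=0$ is the marginal potential
scattering. The one with $\ell=1$ is a descendant of the identity. The
others are primary, because the mode $J^a_1$ cannot map them to the
vacuum. They give relevant singlets ${\cal O}_\ell$ of dimension
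\begin{equation}
h_\ell=1-{\ell(\ell+1)\over k+2} , \qquad
2\le\ell\le\min(2j,\ell_S) .
\label{multi}
\end{equation}
Any further tower has $E\ge2$ and so $h\ge2-\Delta_{\ell_S}$.
Consequently Eq.~(\ref{multi}) lists {\it all} relevant singlets whenever
$\ell_S(\ell_S+1)\le K$. Since $2j(2j+1)\le K$, this includes every
$S\le j$. If the inequality is strict, potential scattering is the only
marginal singlet.

The operator ${\cal O}_\ell$ is made from $J^{(\ell)}$ and the unique
rank $\ell$ tensor $S^{(\ell)}$ of the impurity. It is the form taken at
the fixed point by the exchange
$H_\ell=S^{(\ell)}\cdot J^{(\ell)}(0)$, and it has the same symmetry.
Under time reversal both factors of $H_\ell$ acquire the sign
$(-1)^\ell$, so $H_\ell$ is invariant. The particle-hole transformation
$\psi_m\to\tilde\psi_m=(-1)^{j-m}\psi^\dagger_{-m}$ preserves
Eq.~(\ref{ham}). On the matrix $T$ in $\psi^\dagger T\psi$ it acts as
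minus a transposition that reverses ${\bf t}$. Since $T^{(\ell)}$ is a
symmetrized product of $\ell$ spin matrices, $J^{(\ell)}$ is multiplied
by $(-1)^{\ell+1}$. Particle-hole symmetry therefore forbids exactly the
even ranks.

No other symmetry removes the odd ranks. Consider any on-site symmetry
of Eq.~(\ref{ham}), unitary or antiunitary, that acts separately on the
impurity and linearly on $\psi,\psi^\dagger$. Invariance of
${\bf S}\cdot{\bf J}$ implies that it maps the span of the $S^a$ to
itself. It thus acts on both ${\bf S}$ and ${\bf J}$ as one rotation,
with an extra minus sign if it is antiunitary. After composing it with
a rotation and, if needed, time reversal, we may assume that it is
unitary and fixes ${\bf S}$ and ${\bf J}$. By Schur's lemma it is then
trivial on the impurity, and it acts on the two spin $j$ multiplets
$(\psi,\tilde\psi)$ by a $2\times2$ unitary matrix. For odd $\ell$ we have
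$2J^{(\ell)}=\psi^\dagger T^{(\ell)}\psi+
\tilde\psi^\dagger T^{(\ell)}\tilde\psi$, which is invariant under all
such matrices.

We call a fixed point stable if the identity is its only allowed
operator of dimension less than one. Note that $\ell_S\le2$ implies
$\ell_S(\ell_S+1)\le K$, while $\ell_S\ge3$ requires $j\ge3/2$. We have
therefore shown the following. {\it The fixed point is stable against
all spin and charge conserving interactions if and only if $2S=1$ or
$2S=k-1$. With particle-hole symmetry it is stable if and only if $2S$
is $1$, $2$, $k-2$, or $k-1$. In all other cases the octupolar exchange
is relevant, and no on-site symmetry forbids it.} This answers the
question about discrete symmetries raised in Ref.~\cite{sk}. When a
small coupling $\lambda$ to ${\cal O}_\ell$ is present, the $k$ channel
exponents hold only above
$T^*\sim T_K|\lambda|^{K/[\ell(\ell+1)]}$, where $T_K$ is the Kondo
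temperature.

For large $S$ the bound $h\ge2-\Delta_{\ell_S}$ is of no use, since
$\Delta_\ell$ grows to $k/4$. Operators containing many electrons can
then be relevant. For integer $j$, one family of them is easy to find.
Shifting the Fermi sea of each $\psi_m$ by $m$ levels preserves the
neutral anti-periodic sector. It leaves $h$ unchanged and takes a tower
of spin $\ell$ to one of spin $k/2-\ell$. This is the usual field
identification of coset models\cite{book}, and we call the new tower
the mirror image of the old one.

We now prove that {\it for $j\ge18$ every neutral tower with $h\le1$
has $E\le1$ or, for integer $j$, is the mirror image of such a tower.}
Here $N\ge37$. Put $t=2\ell/k$, so that $0\le t\le1$. For odd $N$ the
mirror map lets us assume $t\le1/2$.

Suppose first that $t\le1/N$ and $E>0$. A state of energy $E$ contains at
most $2E$ particles and holes, so $\ell\le E(N-1)$. Using
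$\ell\le k/2N$ and $K>2N(N-1)$, we get
\begin{equation}
\Delta_\ell\le {E(N-1)\over K}\Big({k\over2N}+1\Big)<{E\over2} .
\end{equation}
Hence $h>E/2$, and $h\le1$ forces $E\le1$.

It remains to show that $h>1$ when $t>1/N$. Expand the highest weight
state of the tower in states with definite fermion numbers $n_m$,
measured from the vacuum. Each of these has $\sum n_m=0$,
$\sum mn_m=\ell$, and $E\ge{1\over2}\sum n_m^2$. Define
$R=\sum_m(n_m-tm)^2$. Since $\sum m^2=k/2$, we have
$\sum n_m^2=R+2\ell^2/k$, and so
\begin{equation}
h\ge{R\over2}-{k\over2K}\,t(1-t)\ge{R-t(1-t)\over2} .
\end{equation}
It is enough to prove
\begin{equation}
R>2+t(1-t) .
\label{goal}
\end{equation}
Note that the right side never exceeds $9/4$.

Let $\|x\|$ be the distance from $x$ to the nearest integer, so that
$R\ge\sum_m\|tm\|^2$. With $c=\cos2\pi x$ we have
$\|x\|^2=f(c)\equiv(\arccos c)^2/4\pi^2$. The function $f$ is a power
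series in $1-c$ with positive coefficients, so $f'''<0$. The quadratic
that agrees with $f$ at $c=1$ and is tangent to it at $c=0$ is
\begin{equation}
P(c)={1\over16}-{c\over4\pi}+\Big({1\over4\pi}-{1\over16}\Big)c^2 .
\end{equation}
The interpolation error is $f-P=f'''(\xi)(c-1)c^2/6\ge0$ for some $\xi$.
Summing $P(\cos2\pi tm)$ over $m$ gives
\begin{equation}
R\ge\alpha N+W , \qquad W=-\beta\,d(t)+\gamma\,d(2t) ,
\label{bound}
\end{equation}
where $d(t)=\sum_m\cos2\pi tm=\sin\pi Nt/\sin\pi t$ and
\begin{equation}
\alpha={1\over8\pi}+{1\over32} , \quad \beta={1\over4\pi} , \quad
\gamma={1\over8\pi}-{1\over32} .
\end{equation}
Let $s=\min(t,1-t)$. For $s\le1/4$ we use the form
\begin{equation}
W=-{\sin\pi Nt\over\sin\pi t}
\Big(\beta-\gamma\,{\cos\pi Nt\over\cos\pi t}\Big) .
\label{W}
\end{equation}
The bracket is positive because $\beta>\sqrt2\gamma$. The
Cauchy-Schwarz inequality gives
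$|W|\le\sqrt{\beta^2+2\gamma^2}/\sin\pi s<0.081/\sin\pi s$. Also
$\alpha>0.071$. There are four ranges of $t$ to consider.

(i) For $1/N\le t\le2/N$ we have $\sin\pi Nt\le0$. Then $W\ge0$ and
$R\ge\alpha N>9/4$.

(ii) For $2/N\le t\le1/4$, and for $3/4\le t\le1-3/(2N)$ with $N$ even,
it suffices that
\begin{equation}
\varphi(s)=0.071N-{0.081\over\sin\pi s}-2-s
\end{equation}
be positive. This function is concave, so we check the endpoints.
First, $\varphi(1/4)>0.26$. At the lower endpoints
$\sin\pi s>0.995\,\pi s$, which gives
\begin{eqnarray}
\varphi(2/N)&>&0.058N-2-2/N , \nonumber\\
\varphi(3/2N)&>&0.0537N-2-3/(2N) .
\end{eqnarray}
The first expression is positive for $N\ge37$ and the second for
$N\ge38$.

(iii) For $1/4\le t\le3/4$ we have $\beta|d(t)|\le\sqrt2\beta<0.113$.
If $N$ is even, $d(2t)\ge-N$ and $\alpha-\gamma=1/16$ give
$R>38/16-0.113>9/4$. If $N$ is odd, then $d(2t)=d(u)$ with
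$u=1-2t\in[0,1/2]$. This is nonnegative for $u\le1/N$ and at least
$-1/(2u)\ge-N/2$ otherwise. Hence
$R>37(\alpha-\gamma/2)-0.113>9/4$.

(iv) For $t\ge1-3/(2N)$ with $N$ even, the numbers $n'_m=m-n_m$ are half
odd integers, and $\sum mn'_m=sk/2$. Therefore
$R=\sum n_m'^2-s^2k/2\ge N/4-3N/16>9/4$.

This establishes Eq.~(\ref{goal}). For half-integer $j>18$, then,
Eq.~(\ref{multi}) is the complete list of relevant singlets for every
$S$. For integer $j\ge18$ one adds the mirror images that satisfy
$k/2-\ell\le\ell_S$. These are a second operator of dimension $h_\ell$
for each $\ell$ with $\max(2,|2S-k/2|)\le\ell\le2j$, and a second
operator of dimension zero if $S=k/4$.

The bound on $j$ cannot be lowered. Take $j=35/2$, so that $K=7772$, and
let $n_m$ be the integer nearest to $m/2$. For $m>0$ these numbers are
$0,1,1,2,2,\ldots,8,8,9$. The lowest state with these fermion numbers
has $E=489$ and $J^z=1947$. The Sugawara form of the energy shows that
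its spin sector energy is at least $\Delta_{1947}$. It thus lies in
towers with
\begin{equation}
h\le489-{1947\cdot1948\over7772}=1-{5\over1943}<1 .
\end{equation}
These are not towers whose primary has $E\le1$. Such a primary has spin
at most $35$, and raising $J^z$ by one beyond that costs at least one
unit of energy. So for $S=k/4$ there is a relevant singlet that is
absent from Eq.~(\ref{multi}).

Let us now follow the instabilities for $j=3/2$, where $k=10$. The coset
is the Ising model, with primaries $1,\epsilon,\sigma$\cite{sk}.
Labelling towers by spin and Ising primary, the vacuum and the
fundamental representation of $SU_1(4)$ decompose as\cite{book}
\begin{eqnarray}
{\cal V}&=&(0,1)+(3,1)+(2,\epsilon)+(5,\epsilon) , \nonumber\\
{\bf 4}&=&(3/2,\sigma)+(7/2,\sigma) .
\label{e6}
\end{eqnarray}
Since $h_3=0$, the dipolar fixed point has a second dimension zero
operator whenever $\ell_S\ge3$. It is then a sum of two boundary
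conditions. We can identify these by classifying all candidates.

Consider any impurity and any interaction that conserves spin and
charge. Its fixed point is a sum of irreducible boundary conditions,
each possibly accompanied by a decoupled spin. At an irreducible one the
conserved currents are continuous across the impurity, because there is
no nontrivial dimension zero operator to absorb their charge (see, for
example, Ref.~\cite{owwz}). The Ising stress tensor is the total stress
tensor minus the spin and charge parts, so it is continuous too. In the
charge sector the only freedom is a potential scattering phase shift
$\delta$, which changes the energy $Q^2/8$ into $(Q+4\delta/\pi)^2/8$.
What remains is a boundary condition of $SU_1(4)$ that preserves the
rational algebra $SU_{10}(2)\times{\rm Ising}$.

Such boundary conditions are the modules over ${\cal V}$\cite{fs}. We use
the following facts about them\cite{ko}. Fusion with a primary $\lambda$
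of the subalgebra gives the module ${\cal V}\times\lambda$, whose ground
state degeneracy $g$ is the quantum dimension $d_\lambda$. If the modules
obtained from $\lambda$ and $\lambda'$ contain the irreducible ones with
multiplicities $a_i$ and $a'_i$, their overlap $\sum_ia_ia'_i$ is the
multiplicity of $\lambda'$ in ${\cal V}\times\lambda$. Finally, the
irreducible modules obey
\begin{equation}
\sum_i g_i^2=\sum_\lambda d_\lambda^2\Big/\sum_{\lambda\in{\cal V}}
d_\lambda .
\label{sumrule}
\end{equation}
In our case the right side is
$96(2+\sqrt3)/(6+2\sqrt3)=8(3+\sqrt3)$.

Let $X_S$ be the result of fusion with $(S,1)$. It has
$g=\sin[(2S+1)\pi/12]/\sin(\pi/12)$. By Eq.~(\ref{e6}), the overlap of
$X_S$ and $X_{S'}$ is $\delta_{SS'}$, plus one if
$S'\in\{|3-S|,|3-S|+1,\ldots,\min(3+S,7-S)\}$. It follows that
\begin{eqnarray}
&&F=X_0 , \quad F'=X_5 \qquad (g=1) , \nonumber\\
&&A=X_{1/2} , \quad A'=X_{9/2} \qquad (g=2\cos{\textstyle{\pi\over12}}) ,
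\nonumber\\
&&C=X_1 \qquad (g=1+\sqrt3)
\end{eqnarray}
are irreducible and distinct. The module $X_{3/2}$ has overlap two with
itself and one with $A'$. So $X_{3/2}=A'+B$, with $B$ irreducible and
$g=\sqrt2$. The same overlaps give the other decompositions in Table~I.
These six modules form the $E_6$ diagram familiar from
$SU_{10}(2)$\cite{ko}, and they contribute $4(3+\sqrt3)$ to
Eq.~(\ref{sumrule}).

Fusion with ${\bf 4}$ is invertible and amounts to a phase shift of
$\pi/4$. It produces six more irreducible modules with the same values
of $g$. They are new, since they contain only $\sigma$ in the Ising
sector. The sum rule is now exhausted. Moreover $X_5$ is the
representation ${\bf 6}={\bf 4}\times{\bf 4}$ of $SU_1(4)$, so $F'$ and
$A'$ are $F$ and $A$ shifted by $\pi/2$. Hence {\it up to potential
scattering there are exactly four irreducible fixed points,
$F$, $B$, $A$, and $C$.} Here $F$ is the Fermi liquid, $A$ is the
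$S=1/2$ fixed point of Ref.~\cite{sk}, and $B$ is Hattori's
$SO(5)$ fixed point\cite{hattori}.

The flows among them can be solved exactly. Fuse $F$ and $A$ with
$\sigma$. The neutral operators of the results are
${\cal V}\times(1+\epsilon)$ and
${\cal V}\times(0+1)\times(1+\epsilon)$, where $0+1$ denotes spins.
In each case the only singlets of dimension below one are the identity
and the $\epsilon$ from $\sigma\times\sigma$. Both results are therefore
irreducible. Their degeneracies, $\sqrt2$ and $1+\sqrt3$, identify them
as $B$ and $C$ shifted by $\pi/4$. The single relevant singlet at $B$ or
$C$ thus acts in the Ising sector alone. It is the boundary magnetic
field at a free Ising boundary, which is known to drive $\sigma$ to $1$
or $\epsilon$ according to its sign\cite{gz}. Consequently
\begin{equation}
B\to F , \qquad C\to A ,
\label{flows}
\end{equation}
with phase shift $\pm\pi/4$, and the entropy drops by ${1\over2}\ln2$.

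A decoupled spin next to $A$ can couple to its spin one operator of
dimension $1/6$, and a sum of boundary conditions is split by a
dimension zero operator. So {\it apart from free electrons, with or
without a decoupled spin, $A$ is the only stable fixed point for
$j=3/2$.}

Table~I gives the fate of each overscreened spin under a weak generic
perturbation. For $3/2\le S\le7/2$ the operator ${\cal O}_3$ has the
lowest dimension and acts first. Its sign selects one of the two
components. The dimension $1/2$ operator at $B$ or $C$ is ${\cal O}_2$,
so Eq.~(\ref{flows}) follows unless particle-hole symmetry forbids it.
The $T^{-2/3}$ divergence of the susceptibility thus survives for
$S=1/2$, $1$, $5/2$, $4$, and $9/2$. For $S=3/2$, $2$, $3$, and $7/2$
it survives for one sign of the octupolar coupling, and the other sign
gives a Fermi liquid. In particular, the Fermi liquid expected for $S=2$
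from strong coupling arguments\cite{cz} is one component of the dipolar
fixed point.

For $S=1$, Eq.~(\ref{flows}) identifies the fixed point of
Ref.~\cite{kzc}. It is the $S=1/2$ fixed point with a phase shift of
$\pi/4$, and its residual entropy is $\ln[2\cos(\pi/12)]$. A phase shift
does not change the boundary operators. The spin operator therefore has
dimension $1/6$ and the quadrupole has dimension $1/2$, which are the
two exponents reported from the NRG. The states of charge $Q$ form
$A\times{\bf 4}^{\,Q+1}$ in the spin and Ising sectors and have charge
energy $Q^2/8$. The lowest levels are listed in Table~II.

The case $j=1$ is simpler. There is no coset, and ${\cal V}$ consists of
the spins $0$ and $2$ of $SU_4(2)$. The overlaps show that
$X_{1/2}=X_{3/2}$ is irreducible with $g=\sqrt3$, and that $X_1$ is a sum
of two Fermi liquids with $g=1$. Together with $X_0$ these exhaust
Eq.~(\ref{sumrule}), whose right side is now $6$. The $S=1/2$ fixed point
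is again the only stable non-Fermi liquid. These classifications also
strengthen the objection of Ref.~\cite{sk} to the conjecture that spin
$j$ electrons act as $2j$ channels\cite{tw}. For $S=1/2$ that conjecture
requires $g=\sqrt2$ at $j=1$ and $g=(1+\sqrt5)/2$ at $j=3/2$. Neither
value can be produced by any impurity interaction that conserves spin
and charge.

To summarize, the $k$ channel behavior of the spin $j$ Kondo problem is
stable exactly when $\min(2S,k-2S)=1$, or when $\min(2S,k-2S)\le2$ in
the presence of particle-hole symmetry. We have given its spectrum for
all $j$ and $S$, and an explicit list of its relevant singlets when
$S\le j$ or $j\ge18$. In the remaining cases they are counted by
Eq.~(\ref{count}). For $j=1$ and $j=3/2$ we have found all symmetric
fixed points and the end point of each instability. We have not
determined the end points for $j\ge2$, where the coset has central
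charge greater than one and this classification does not apply.

\begin{table}
\caption{The dipolar fixed point for $j=3/2$ and its fate under a weak
generic perturbation that conserves spin and charge, with and without
particle-hole (PH) symmetry. The last column is given up to potential
scattering.}
\begin{tabular}{llll}
$S$ & Dipolar & With PH & Without PH \\
\tableline
1/2 & $A$ & $A$ & $A$ \\
1 & $C$ & $C$ & $A$ \\
3/2 & $A'+B$ & $A'$ or $B$ & $A$ or $F$ \\
2 & $C+F'$ & $C$ or $F'$ & $A$ or $F$ \\
5/2 & $A+A'$ & $A$ or $A'$ & $A$ \\
3 & $C+F$ & $C$ or $F$ & $A$ or $F$ \\
7/2 & $A+B$ & $A$ or $B$ & $A$ or $F$ \\
4 & $C$ & $C$ & $A$ \\
9/2 & $A'$ & $A'$ & $A$ \\
\end{tabular}
\end{table}

\begin{table}
\caption{Levels with excitation energy below one at the stable fixed
point for $j=3/2$, $S=1$, in the anti-periodic sector. The ground state
energy is $E_0=3/16$. Reversing the quadrupolar coupling reverses $Q$.
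Additional potential scattering replaces $Q^2/8$ by
$(Q+4\delta/\pi)^2/8$.}
\begin{tabular}{lllll}
Spin & Ising & $Q$ & $E-E_0$ & Deg. \\
\tableline
1/2 & 1 & $-1$ & 0 & 2 \\
1 & $\sigma$ & 0 & 1/24 & 3 \\
3/2 & 1 & $+1$ & 1/4 & 4 \\
2 & $\sigma$ & 0 & 3/8 & 5 \\
1/2 & $\epsilon$ & $+1$ & 1/2 & 2 \\
1 & $\sigma$ & $\pm2$ & 13/24 & 6 \\
5/2 & 1 & $\pm1$ & 2/3 & 12 \\
3/2 & $\epsilon$ & $-1$ & 3/4 & 4 \\
3 & $\sigma$ & 0 & 7/8 & 7 \\
2 & $\sigma$ & $\pm2$ & 7/8 & 10 \\
\end{tabular}
\end{table}

\end{document}
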